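\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\h}{\mathcal H}
\newcommand{\bh}{\mathcal B(\mathcal H)}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Equality in Young's inequality for bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$ and $1/p+1/q=1$. Larotonda showed that if $a,b$ are compact operators and $z$ is a contraction, then
$$
z|ab^*|z^*=\frac1p|a|^p+\frac1q|b|^q
$$
forces $|a|^p=|b|^q$. We extend this theorem to bounded operators, and find the exact conditions that replace compactness. They are stated in terms of the operator $||a||b||$ and the peripheral spectrum of $z\nu$, where $b=\nu|b|$. When this spectrum has measure zero, and for no larger class of closed sets, nothing has to be assumed about $a$ and $b$. In particular, positive elements of an arbitrary $C^*$-algebra satisfy $|ab|=\frac1pa^p+\frac1qb^q$ only if $a^p=b^q$. For compact operators, we show that equality of a single nonzero singular value already produces a common eigenvector.
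\end{abstract}

\section{Introduction}

For conjugate exponents $p,q>1$ and numbers $\alpha,\beta\ge0$, Young's inequality
$$
\alpha\beta\le\frac1p\alpha^p+\frac1q\beta^q
$$
is strict unless $\alpha^p=\beta^q$.

Its version for singular values,
$$
\lambda_k(|ab^*|)\le\lambda_k\Big(\frac1p|a|^p+\frac1q|b|^q\Big),\qquad k\in\mathbb N_0,
$$
is due to T. Ando \cite{ando} for matrices and to J. Erlijman, D. R. Farenick and R. Zeng \cite{efz} for compact operators. The case of equality was settled by O. Hirzallah and F. Kittaneh \cite{hk} for the Hilbert--Schmidt norm, and by M. Argerami and D. Farenick \cite{af} for the trace norm. G. Larotonda \cite{lar} then proved that, for compact $a,b$, the relation $|a|^p=|b|^q$ is equivalent to the equality of all the singular values, and also to the existence of a contraction $z$ with
\begin{equation}\label{eq}
z|ab^*|z^*=\frac1p|a|^p+\frac1q|b|^q .
\end{equation}
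Following work of Farenick and S. M. Manjegani \cite{fm}, he extended this in \cite{lar2} to $\tau$-compact operators affiliated with a semi-finite von Neumann algebra, under a local integrability assumption.

All these results rest on a trace or on compactness, and some hypothesis is certainly needed. If $a=1$ and $b$ is the backward shift, then $|ab^*|=1$ and (\ref{eq}) holds for a suitable contraction $z$, although $|a|^p\ne|b|^q$. On the other hand, Ando and T. Hayashi \cite{ah} were able to solve the triangle equality $|x+y|=|x|+|y|$ for arbitrary bounded operators, so one can hope for a theorem that uses neither.

Here we find that theorem. Write $b=\nu|b|$ and $C=||a||b||$, and let $F$ be a closed subset of the unit circle $\TT$ containing $\sigma(z\nu)\cap\TT$. We prove that (\ref{eq}), or just the inequality $\ge$, implies $|a|^p=|b|^q$ in each of the following cases:
\begin{enumerate}
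\item[(a)] $F$ has Lebesgue measure zero;
\item[(b)] $F$ has empty interior, and the absolutely continuous part of $C$ has finite multiplicity almost everywhere;
\item[(c)] $F\ne\TT$, and $C$ has no absolutely continuous part;
\item[(d)] $C$ is \emph{descending}, that is, $\sigma(C)$ contains no infinite strictly increasing sequence and $\dim\ker(C-t)<\infty$ for all $t>\min\sigma(C)$.
\end{enumerate}
For every other pair $(C,F)$ there is a counterexample (Theorem \ref{main}). Positive compact operators are descending, so the result of \cite{lar} falls under (d). We also sharpen the statement about singular values (Theorem \ref{sv}), and we obtain the description of $z$ conjectured at the end of \cite{lar} (Corollary \ref{conj}).

When $|a|^p=|b|^q$, the hypothesis reads $C\le w^*Cw$ with $w=(z\nu)^*$. For unitary $w$ this is a positive commutator condition, of the kind studied by C. R. Putnam \cite{put} and T. Kato \cite{kato}. We borrow from that theory the use of smooth operators and of phase functions, and our counterexamples start from a singular integral model of the type used by R. W. Carey and J. D. Pincus \cite{cp}. The obstacle is that $|ab|\le\frac1pa^p+\frac1qb^q$ fails for the operator order, so in general there is no positive commutator to begin with. We recover one, up to small errors, near each point of the spectrum of $C$.

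\section{Young's inequality for bounded operators}

Throughout, $\h\neq0$ is a separable complex Hilbert space, $p>1$ and $1/p+1/q=1$. We write $|x|=(x^*x)^{1/2}$ for $x\in\bh$, $P_x$ for the spectral measure of a self-adjoint $x$, and $|\Omega|$ for the Lebesgue measure of a set. The notation $x\lesssim y$, for numbers or positive operators, means $x\le My$ for some constant $M$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

We will use the following known facts.

\begin{lem}\label{facts}
\begin{enumerate}
\item If $b=\nu|b|$ is the polar decomposition, then $|ab^*|=\nu||a||b||\nu^*$ and $\nu^*|ab^*|\nu=||a||b||$.
\item If $xx^*\le c^2yy^*$ with $c\geq 0$, then $x=yu$ with $\|u\|\le c$.
\item If a contraction $w$ maps a closed subspace isometrically onto itself, that subspace reduces $w$.
\item Let $f$ be holomorphic in the upper half-plane, with $\im f\ge0$ and $f(\zeta)=1-\ell/\zeta+O(|\zeta|^{-2})$ at infinity, $\ell>0$. Suppose that $f$ extends holomorphically across $\RR\setminus S$, with strictly positive values there, for a compact set $S\subset\RR$. Then
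$$
f(\zeta)=1+\int_S\frac{d\mu(s)}{s-\zeta}=\exp\int_S\frac{\xi(s)\,ds}{s-\zeta},
$$
where $\mu\ge0$, $\xi(s)=\frac1\pi\arg f(s+i0)\in[0,1]$ a.e., and $\mu(S)=\int_S\xi=\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is \cite[Lemma 2.1]{lar}, and item 2 is Douglas' lemma \cite{doug}. Item 3 holds because $\|wx\|=\|x\|$ implies $w^*wx=x$. Item 4 is the Herglotz representation of $f$ and of $\log f$, see \cite{ad}.
\end{proof}

The first item reduces our problem to positive operators. Until Theorem \ref{main} we therefore take $a,b\ge0$ in $\bh$, and we put
$$
A=a^p,\qquad B=b^q,\qquad C=|ab|=(ba^2b)^{1/2},\qquad D=\frac1pA+\frac1qB,
$$
$$
H_t=C-t,\qquad \Delta_t=(A-t)^2+(B-t)^2\qquad(t>0).
$$

\begin{rem}\label{comm}
Given any $C\ge0$, a projection $P\ne0$ commuting with it and $\eta>0$, there are $a,b\ge0$ with $|ab|=C$, $A\ne B$ and $C\le D\le C+\eta P$. Indeed, on $\ker P$ take $a=C^{1/p}$, $b=C^{1/q}$. On $\ran P$ take $a=rC^{1/p}$, $b=r^{-1}C^{1/q}$ with $r\ne1$ close to $1$ if $CP\ne0$, and take $b=0$ and $a$ a small positive scalar if $CP=0$.
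\end{rem}

\subsection{Inequality}

Although $C$ and $D$ need not be comparable, $C-t$ and $D-t$ become so after a congruence, with a remainder of known size. Define
$$
V=\begin{cases}D^{1/2}b,&p\ge2,\\ D^{1/2}a^2b,&p<2,\end{cases}
\qquad
\kappa=\begin{cases}\frac12+\frac1q,&p\ge2,\\ \frac12+\frac2p+\frac1q,&p<2,\end{cases}
\qquad V_t=t^{-\kappa}V.
$$

\begin{prop}\label{key}
Uniformly for $t$ in compact subsets of $(0,\infty)$,
$$
V_t^*(D-t)V_t-H_t\asymp\Delta_t\qquad\text{and}\qquad |V_t-1|^2+H_t^2\lesssim\Delta_t .
$$
In particular $V_t^*(D-t)V_t\ge C-t$.
\end{prop}
\begin{proof}
Replacing $a,b$ by $t^{-1/p}a,t^{-1/q}b$ divides $A,B,C,D$ by $t$ and turns $V$ into $V_t$. So we can take $t=1$, as long as the constants depend only on $p$ and on an upper bound for $\|a\|,\|b\|$.

For each $r>0$ we have $|s^r-1|\asymp|s-1|$ on bounded subsets of $[0,\infty)$. Hence the seminorm $d(x)=\|(a-1)x\|+\|(b-1)x\|$ satisfies $d(x)^2\asymp\langle\Delta_1x,x\rangle$. Call $y$ \emph{controlled} if $\|(y-1)x\|\lesssim d(x)$; in that case $d(yx)\lesssim d(x)$. Products and convex combinations of controlled operators are controlled, and so are positive powers of positive controlled operators. Thus $D$, $C$ and $V$ are controlled, which gives the second estimate.

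For the first one, let
$$
\varphi_r(s)=\frac{s^r-1}r-\frac{s^2-1}2,\qquad \psi_r(s)=s^2\,\frac{s^r-1}r-\frac{s^2-1}2 .
$$
Both functions are $O((s-1)^2)$ on bounded subsets of $[0,\infty)$. By Bernoulli's inequality, $\varphi_r\ge0$ for $r\ge2$, and $\psi_r(s)\ge s^2(s-1)-\frac12(s^2-1)\ge\frac12(s-1)^2$ for $r\ge1$.

\textbf{Case $p\ge2$.} Since $D(D-1)=(D-1)^2+(D-1)$,
\begin{equation}\label{ident}
\begin{gathered}
bD(D-1)b=\tfrac12(ba^2b-1)+\Lambda,\\
\Lambda=b(D-1)^2b+b\varphi_p(a)b+\psi_q(b).
\end{gathered}
\end{equation}
The remarks above give $\langle\Lambda x,x\rangle\lesssim d(x)^2$. Conversely, $\langle\Lambda x,x\rangle^{1/2}$ dominates, up to a constant, both $\|(b-1)x\|$ and $\|(D-1)bx\|$. It therefore dominates $\|(B-1)x\|$ and $\|(D-1)x\|$, and hence $\|(A-1)x\|$. So $\Lambda\asymp\Delta_1$, and
$$
V^*(D-1)V-(C-1)=\tfrac12(C-1)^2+\Lambda\asymp\Delta_1 .
$$

\textbf{Case $p<2$.} Exchanging $(a,p)$ with $(b,q)$ in (\ref{ident}) gives $aD(D-1)a=\frac12(ab^2a-1)+\Lambda'$ with $\Lambda'\asymp\Delta_1$. Multiplying by $ba$ on the left and by $ab$ on the right, we get $V^*(D-1)V=\frac12(C^4-C^2)+ba\Lambda'ab$. Therefore
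$$
V^*(D-1)V-(C-1)=\tfrac12(C-1)^2(C^2+2C+2)+ba\Lambda'ab .
$$
The quadratic form of the right side is comparable to $\|(C^2-1)x\|^2+d(y)^2$, where $y=abx$. This is $\lesssim d(x)^2$, because $C^2$ and $ab$ are controlled. For the reverse estimate note that $x-y=(1-C^2)x+(ba-1)y$, whence
$$
d(x)\lesssim d(y)+\|x-y\|\lesssim d(y)+\|(C^2-1)x\|.\qedhere
$$
\end{proof}

\subsection{Singular values}

For a positive $x\in\bh$ and $k\in\mathbb N_0$, let $\lambda_k(x)=\inf\{t\ge0:\rank P_x(t,\infty)\le k\}$. When $x$ is compact these are its eigenvalues in decreasing order. Put $\mathcal N_t=\ker(A-t)\cap\ker(B-t)$, and note that $\mathcal N_t\subset\ker(C-t)$.

\begin{teo}\label{sv}
\begin{enumerate}
\item For all $a,b\geq 0$ in $\bh$ and $t>0$,
$$
\rank P_C[t,\infty)\le\rank P_D(t,\infty)+\dim\mathcal N_t .
$$
\item If $a,b$ are compact and $\lambda_k(C)=\lambda_k(D)=t>0$ for $n$ values of $k$, then $\dim\mathcal N_t\ge n$.
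\item Fix $C\ge0$. The equalities $\lambda_k(C)=\lambda_k(D)$, $k\in\mathbb N_0$, imply $A=B$ for all $a,b\geq 0$ with $|ab|=C$ if and only if $C-c$ is positive and compact for some scalar $c\ge0$.
\end{enumerate}
\end{teo}
\begin{proof}
1. If $x\in\ran P_C[t,\infty)$ and $P_D(t,\infty)V_tx=0$, then
$$
\langle(D-t)V_tx,V_tx\rangle\le0\le\langle H_tx,x\rangle,
$$
so $x\in\mathcal N_t$ by Proposition \ref{key}. Thus the restriction of $P_D(t,\infty)V_t$ to $\ran P_C[t,\infty)$ has its kernel inside $\mathcal N_t$.

2. If the indices are $k_1<\dots<k_n$, then $\rank P_C[t,\infty)\ge k_n+1$ and $\rank P_D(t,\infty)\le k_1$.

3. Let $C-c$ be positive and compact, and assume the equalities. For $t>c$ the projections $P_C(t,\infty)$ and $P_D(t,\infty)$ have the same finite rank, so $\ker(C-t)=\mathcal N_t$ by item 1. The space $\mathcal N=\bigoplus_{t>c}\mathcal N_t$ reduces $a$ and $b$, and $A=B=C=D$ on it. On $\mathcal N^\perp$ we have $C=c$ and, by the equality of ranks, $D\le c$. There $A=B=c$: this is clear if $c=0$, and follows from Proposition \ref{key} with $t=c$ otherwise.

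If $C$ is not of this form, let $c=\lim_k\lambda_k(C)$. The positive part of $C-c$ is compact, so $P=P_C[0,s]\ne0$ for some $s<c$. Remark \ref{comm} with $\eta=c-s$ gives $A\ne B$ and $C\le D\le\max(C,c)$, and these three operators have the same singular values.
\end{proof}

\subsection{Equality}

In this subsection $w$ is a contraction such that
\begin{equation}\label{hyp}
D\le w^*Cw .
\end{equation}
We begin with the case in which eigenvectors can be removed from the top of the spectrum, as is done in \cite{lar}.

\begin{prop}\label{desc}
If $C$ is descending, then $A=B$.
\end{prop}
\begin{proof}
Every point of $\sigma(C)$ has a gap to its left, so $\sigma(C)$ is countable. Hence the restriction of $C$ to any nonzero reducing subspace is diagonalizable, and it has a largest eigenvalue.

Let $\mathcal L$ be the closed span of all the subspaces that reduce $a,b,w$ and on which $A=B$. Suppose $\mathcal L^\perp\ne0$, and restrict everything to $\mathcal L^\perp$. Let $t$ be the largest eigenvalue of $C$ there, and $\mathcal M$ its eigenspace. By (\ref{hyp}), $D\le t$; thus $t>0$, since otherwise $a=b=0$ on $\mathcal L^\perp$. Proposition \ref{key} gives $\mathcal M\subset\mathcal N_t$. So $\mathcal M$ reduces $a,b$, and for $x\in\mathcal M$,
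\begin{equation}\label{top}
t\|x\|^2=\langle Dx,x\rangle\le\langle Cwx,wx\rangle\le t\|wx\|^2\le t\|x\|^2 .
\end{equation}
Therefore $w$ maps $\mathcal M$ isometrically into itself. If $\dim\mathcal M<\infty$, then $\mathcal M$ reduces $w$ by Lemma \ref{facts}.3. Otherwise $t$ is the minimum of the spectrum of the original $C$, and $\mathcal M=\mathcal L^\perp$. In both cases $\mathcal M\subset\mathcal L$, a contradiction.
\end{proof}

For the rest of the subsection we assume that $F_w=\sigma(w)\cap\TT$ is not the whole circle. The failure of equality will be measured by
$$
Q=(A-C)^2+(B-C)^2+(w^*Cw-D)+(1-w^*w),
$$
a sum of four positive operators. Fix $I=[t_0,t_1]$ with $0<t_0<1$ and $t_1=\|C\|+1$. Constants may depend on $a,b,w,p,I$ and on the points $\omega\in\TT\setminus F_w$ involved. They never depend on $t\in I$, nor on the parameter $\eps$ introduced below.

\begin{lem}\label{res}
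Let $\omega\in\TT\setminus F_w$ and $g=(w-\omega)^{-1}$. For every $t\in I$ the inverse $G=(wV_t-\omega)^{-1}$ exists, and the operator
$$
T_\omega=H_t+2\re(\omega H_tG)
$$
is positive and norm continuous in $t$. Moreover
\begin{equation}\label{T}
\langle T_\omega x,x\rangle\lesssim\|H_tx\|\,\|x\|,\qquad |G-g|^2+g^*Qg\lesssim T_\omega,
\end{equation}
and the operator $Z_\omega=(g^*Qg+|[C,g]|^2)^{1/2}$, which does not depend on $t$, satisfies
\begin{equation}\label{Z}
T_\omega+H_t^2\asymp Z_\omega^2+H_t^2 .
\end{equation}
\end{lem}
\begin{proof}
For $t>0$ let $W_t=wV_t$ and $R_t=W_t^*H_tW_t-H_t$. Then
$$
R_t=\big(V_t^*(D-t)V_t-H_t\big)+V_t^*\big(w^*Cw-D+t(1-w^*w)\big)V_t .
$$
By Proposition \ref{key} the first term is comparable to $\Delta_t$, which dominates $|V_t-1|^2$. So $R_t\asymp\Delta_t+(w^*Cw-D)+(1-w^*w)$. Since $H_t^2\lesssim\Delta_t$, we also have $\Delta_t\asymp H_t^2+(A-C)^2+(B-C)^2$. Thus, locally uniformly in $t>0$,
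\begin{equation}\label{R}
R_t\asymp H_t^2+Q,\qquad |V_t-1|^2\lesssim R_t .
\end{equation}

Suppose that $(W_t-\omega)x_n\to0$ for some $t>0$ and unit vectors $x_n$. As $|\omega|=1$, we get $\langle R_tx_n,x_n\rangle\to0$. Hence $(V_t-1)x_n\to0$ and $(w-\omega)x_n\to0$, which is impossible. The ray $\{t^\kappa\omega:t>0\}$ therefore contains no approximate eigenvalue of $wV$, and so no boundary point of $\sigma(wV)$. Being connected and unbounded, it is disjoint from $\sigma(wV)$. Thus $G$ exists, and it is continuous and bounded on $I$.

From $W_tG=1+\omega G$ we obtain $G^*R_tG=T_\omega$. In particular $T_\omega\ge0$. The first estimate in (\ref{T}) is clear from the definition of $T_\omega$. Next,
$$
G-g=-gw(V_t-1)G=-Gw(V_t-1)g,
$$
so by (\ref{R}) both $G^*R_tG$ and $g^*R_tg$ dominate $|G-g|^2$. Since $R_t$ is bounded on $I$, the triangle inequality for $x\mapsto\|R_t^{1/2}x\|$ yields
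$$
T_\omega\asymp g^*R_tg\asymp |H_tg|^2+g^*Qg .
$$
This completes (\ref{T}). It also gives (\ref{Z}), because $H_tg=gH_t+[C,g]$.
\end{proof}

To look at the spectrum of $C$ near $t$, we use for $0<\eps<1$ the operators
$$
J=\sqrt\eps\,(H_t-i\eps)^{-1},\qquad U=(H_t+i\eps)(H_t-i\eps)^{-1}.
$$
Note that $U$ is unitary, $\|J\|\le\eps^{-1/2}$ and $\|H_tJ\|\le\eps^{1/2}$. Let $m(t)\in\mathbb N_0\cup\{\infty\}$ be the multiplicity function of the absolutely continuous part of $C$. The next lemma belongs to Kato's theory of smooth operators \cite{kato}. By (\ref{T}) and (\ref{Z}), it applies to each $Z_\omega$, and to the square root of any finite sum of the $Z_\omega^2$.

\begin{lem}\label{smooth}
Let $Z\ge0$ satisfy $\|Zx\|^2\le M\|H_tx\|\|x\|$ for all $x\in\h$, $t\in I$.
\begin{enumerate}
\item If $C$ has no absolutely continuous part, or if $\lim_{\eps\to0}\|JZ\|=0$ for a.e. $t\in I$, then $ZP_C(I)=0$.
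\item If $m<\infty$ a.e., then for a.e. $t\in I$ the operator $ZJ^*JZ$ converges in norm, as $\eps\to0$, to an operator of rank at most $m(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
For an interval $\Omega\subset I$, taking $t\in\Omega$ gives $\|ZP_C(\Omega)\|^2\le M|\Omega|$. So the measure $\mu_v=\langle P_C(\cdot)Zv,Zv\rangle$ is absolutely continuous on $I$, with density $\mu_v'\le M\|v\|^2$. Also
$$
\|JZv\|^2=\int\frac{\eps\,d\mu_v(s)}{(s-t)^2+\eps^2}\longrightarrow\pi\mu_v'(t)\quad\text{for a.e. }t\in I .
$$
Under either hypothesis of item 1 we get $\mu_v(I)=0$ for all $v$, as required.

For item 2, diagonalize the absolutely continuous part of $C$ on $\int^\oplus\h_t\,dt$, with $\dim\h_t=m(t)$. The component of $P_C(I)Zv$ at $t\in I$ has squared norm $\mu_v'(t)$. Letting $v$ run over a countable dense $(\mathbb Q+i\mathbb Q)$-subspace, these components define, for a.e. $t\in I$, operators $L_t:\h\to\h_t$ with $\|L_t\|^2\le M$. The function $\rho(t)=L_t^*L_t$ is a weak density for $ZP_C(\cdot)Z$ on $I$. It is bounded and weakly measurable, with values in the separable Banach space of compact operators. By Pettis' theorem it is Bochner integrable, so a.e. $t$ is a Lebesgue point of $\rho$ for the operator norm. At such a point in the interior of $I$,
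$$
ZJ^*JZ=\int_I\frac{\eps\,\rho(s)\,ds}{(s-t)^2+\eps^2}+o(1)\longrightarrow\pi\rho(t).\qedhere
$$
\end{proof}

The following is our substitute for a positive commutator.

\begin{lem}\label{shift}
For $\omega\in\TT\setminus F_w$ let $K_\omega=\frac i4(w+\omega)(w-\omega)^{-1}$ and $X_\omega=JT_\omega^{1/2}$. Then
$$
0\le-\im K_\omega\lesssim T_\omega,\qquad\|X_\omega\|\lesssim1,\qquad\|H_tX_\omega\|\lesssim\sqrt\eps,
$$
and in norm, uniformly for $t\in I$,
\begin{equation}\label{UK}
UK_\omega U^*=K_\omega+X_\omega X_\omega^*+O(\sqrt\eps).
\end{equation}
\end{lem}
\begin{proof}
We have $-4\im K_\omega=g^*(1-w^*w)g\le g^*Qg\lesssim T_\omega$. By (\ref{T}),
$$
\|X_\omega^*x\|^2=\langle T_\omega J^*x,J^*x\rangle\lesssim\|H_tJ^*x\|\|J^*x\|\le\|x\|^2,
$$
and the third estimate follows from $\|H_tJ\|\le\sqrt\eps$. Multiplying out, we find $UK_\omega U^*-K_\omega=2iJ[K_\omega,H_t]J^*$. Since $K_\omega=\frac i4(1+2\omega g)$,
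$$
2i[K_\omega,H_t]=T_\omega-2\re\big(\omega H_t(G-g)\big)-4(\im K_\omega)H_t .
$$
Both $\|(G-g)J^*\|$ and $\|(\im K_\omega)J^*\|$ are $\lesssim\|T_\omega^{1/2}J^*\|\lesssim1$. Hence the last two terms, placed between $J$ and $J^*$, are $O(\|H_tJ\|)=O(\sqrt\eps)$.
\end{proof}

\begin{prop}\label{vanish}
Assume that $|F_w|=0$, or that $F_w$ has empty interior and $m<\infty$ a.e. Let $\omega_0\in\TT\setminus F_w$. Then $\lim_{\eps\to0}\|X_{\omega_0}\|=0$ for a.e. $t\in I$.
\end{prop}
\begin{proof}
Write $K=K_{\omega_0}$ and $X=X_{\omega_0}$. Then $K=k(w)$, where $k(\lambda)=\frac i4\frac{\lambda+\omega_0}{\lambda-\omega_0}$ maps the unit disc onto the lower half-plane. So $\sigma(K)$ lies in the closed lower half-plane, and $S=\sigma(K)\cap\RR=k(F_w)$. The set $S$ is null or nowhere dense when $F_w$ is. Each $s\in\RR\setminus S$ equals $k(\omega)$ for some $\omega\in\TT\setminus F_w$, and
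\begin{equation}\label{mob}
K_\omega=\alpha-\beta(K-s)^{-1}\qquad\text{with }\alpha\in\RR,\ \beta>0,
\end{equation}
because $K_\omega$ is obtained from $K$ by an automorphism of the lower half-plane that sends $s$ to $\infty$.

\emph{Step 1.} Let $\Phi(\zeta)=1+X^*(K-\zeta)^{-1}X$. We claim that for each $s\in\RR\setminus S$ there is $c_s>0$ such that, for all small $\eps$ and all $t\in I$,
\begin{equation}\label{Phi}
\re\Phi(s)\ge c_s,\qquad\|\im\Phi(s)\|=O(\sqrt\eps).
\end{equation}
By (\ref{mob}) and Lemma \ref{shift}, $0\le\im(K-s)^{-1}\lesssim T_\omega$. Then (\ref{T}) gives $\|\im\Phi(s)\|\lesssim\|H_tX\|\|X\|\lesssim\sqrt\eps$. By (\ref{UK}), the operator $K+XX^*-s$ is within $O(\sqrt\eps)$ of $U(K-s)U^*$, so for small $\eps$ it has a uniformly bounded inverse. The same is then true of $\Phi(s)$, since
$$
\Phi(s)^{-1}=1-X^*(K+XX^*-s)^{-1}X,
$$
and therefore of $\re\Phi(s)$. Thus, for fixed small $\eps$, $t\mapsto\re\Phi(s)$ is a continuous path of self-adjoint operators whose spectra avoid an interval $(-c_s,c_s)$ independent of $\eps$. At $t=t_1$ we have $\|J\|\le\sqrt\eps$, so $\re\Phi(s)=1+O(\eps)$ is positive there. It is then positive along the whole path, and (\ref{Phi}) follows.

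\emph{Step 2.} Fix $t\in I$, and suppose that $\|X_n\|^2\to\ell>0$ along a sequence $\eps_n\to0$; a subscript $n$ indicates the value at $\eps_n$. Choose unit vectors $y_n$ with $X_n^*X_ny_n-\ell y_n\to0$, and let $x_n=X_ny_n$. Then
\begin{equation}\label{xn}
\|x_n\|^2\to\ell,\qquad X_nX_n^*x_n-\ell x_n\to0 .
\end{equation}
By Montel's theorem we can assume that the functions
$$
\langle\Phi_n(\zeta)y_n,y_n\rangle=1+\langle(K-\zeta)^{-1}x_n,x_n\rangle
$$
converge to a holomorphic function $f$ on $\mathbb C\setminus\sigma(K)$. Since $\im K\le0$, we have $\im f\ge0$ in the upper half-plane. Also $f(\zeta)=1-\ell/\zeta+O(|\zeta|^{-2})$, and $f>0$ on $\RR\setminus S$ by (\ref{Phi}). Lemma \ref{facts}.4 gives
\begin{equation}\label{mass}
\ell=\frac1\pi\int_S\arg f(s+i0)\,ds\le|S| .
\end{equation}
If $|F_w|=0$ this is a contradiction, and the proof is finished.

\emph{Step 3.} Assume now that $S$ is nowhere dense and $m<\infty$ a.e. Fix, independently of $t$, distinct points $s_j=k(\omega_j)\in\RR\setminus S$, $j\ge1$. Discarding a null set of values of $t$, we can assume that $m(t)<\infty$ and that Lemma \ref{smooth}.2 holds at $t$ for all the operators $(Z_{\omega_1}^2+\dots+Z_{\omega_r}^2)^{1/2}$, $r\ge1$. Let $Z$ be the one with $r=m(t)+1$, and let $\rho=\lim_nZJ_n^*J_nZ$, so that $\rank\rho<r$. We will show that the function $f$ of Step 2 is rational.

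By (\ref{mob}), for $1\le j\le r$,
$$
(K-s_j)^{-1}(UKU^*-K)=\beta_j^{-1}(UK_{\omega_j}U^*-K_{\omega_j})(UKU^*-s_j).
$$
Apply this to $x_n$, and use (\ref{UK}) on both sides together with (\ref{xn}). We obtain
$$
(K-s_j)^{-1}x_n=J_nT_{\omega_j}^{1/2}u_{j,n}+o(1)
$$
for bounded sequences $(u_{j,n})_n$. Since $T_{\omega_j}\lesssim Z^2+H_t^2$, Lemma \ref{facts}.2, applied to the row $(Z\ \ H_t)$, gives $T_{\omega_j}^{1/2}=ZL_j+H_tL_j'$ with $L_j,L_j'\in\bh$. As $\|J_nH_t\|\to0$,
$$
(K-s_j)^{-1}x_n=J_nZv_{j,n}+o(1),\qquad v_{j,n}=L_ju_{j,n}.
$$
Choose unit vectors $(\gamma_{j,n})_j\in\mathbb C^r$ with $\rho\sum_j\gamma_{j,n}v_{j,n}=0$. Then $J_nZ\sum_j\gamma_{j,n}v_{j,n}\to0$. Passing to a subsequence, we find $(\gamma_j)\ne0$ such that $\sum_j\gamma_j(K-s_j)^{-1}x_n\to0$. Clearing denominators, $\chi(K)x_n\to0$ for a nonzero polynomial $\chi$. Consequently
$$
\chi(\zeta)(f(\zeta)-1)=\lim_n\big\langle(\chi(\zeta)-\chi(K))(K-\zeta)^{-1}x_n,x_n\big\rangle
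$$
is a limit of polynomials in $\zeta$ of bounded degree, so $f$ is rational. It is positive on the dense set $\RR\setminus S$, hence at all but finitely many real points. Now (\ref{mass}) gives $\ell=0$, a contradiction.
\end{proof}

\begin{teo}\label{rigid}
Let $a,b\ge0$ and a contraction $w$ satisfy (\ref{hyp}). If one of the conditions (a), (b), (c) of the Introduction holds for $F=F_w$, then
$$
A=B=C,\qquad wC=Cw,\qquad w^*wC=ww^*C=C .
$$
\end{teo}
\begin{proof}
Let $\omega\in\TT\setminus F_w$. By (\ref{Z}), $\|JZ_\omega\|^2\lesssim\|X_\omega\|^2+\eps$. So Lemma \ref{smooth}.1, combined with Proposition \ref{vanish} in cases (a) and (b), shows that $Z_\omega P_C(I)=0$. Letting $t_0\to0$ we obtain
$$
Q(w-\omega)^{-1}P=0,\qquad P=P_C(0,\infty).
$$
This holds for $\omega$ in an arc, hence for all $|\omega|>1$ by analytic continuation. Expanding at infinity, $Qw^nP=0$ for every $n\ge0$.

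Let $\mathcal L\subset\ker Q$ be the closed span of the ranges of the $w^nP$. On $\mathcal L$ we have $A=B=C=w^*Cw$, and $w|_{\mathcal L}$ is an isometry of $\mathcal L$. A non-unitary isometry has every point of $\TT$ as an approximate eigenvalue, so $w|_{\mathcal L}$ is unitary and $\mathcal L$ reduces $w$. If $x\in\mathcal L^\perp$, then $wx\in\mathcal L^\perp\subset\ker C$, and (\ref{hyp}) gives $Dx=0$. Thus $A=B=C=0$ on $\mathcal L^\perp$, and all the assertions follow.
\end{proof}

\subsection{Sharpness}

We now show that the list (a)--(d) cannot be enlarged.

\begin{prop}\label{ex1}
If $C\ge0$ is not descending, there are $a,b\ge0$ and a contraction $z$ with $|ab|=C$, $zCz^*=D$ and $A\ne B$.
\end{prop}
\begin{proof}
We first find nonzero, mutually orthogonal subspaces $\mathcal M_1,\mathcal M_2,\dots$ that reduce $C$, have nondecreasing dimensions, and satisfy
$$
\max\sigma(C|_{\mathcal M_n})\le\min\sigma(C|_{\mathcal M_{n+1}}),
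$$
with strict inequality for $n=1$. If $\sigma(C)$ contains a strictly increasing sequence, take the spectral subspaces of disjoint closed intervals centered at its terms, and pass to a subsequence. If some $t>\min\sigma(C)$ has infinite multiplicity, take $\mathcal M_1=\ran P_C[0,s]$ with $\min\sigma(C)<s<t$, and take infinite dimensional subspaces of $\ker(C-t)$ for the others.

Let $w$ be an isometry that maps each $\mathcal M_n$ into $\mathcal M_{n+1}$ and is the identity on the orthogonal complement of their sum. Then $w^*Cw\ge C+\eta P$ for some $\eta>0$, where $P$ projects onto $\mathcal M_1$. Remark \ref{comm} provides $a,b$ with $|ab|=C$, $A\ne B$ and $D\le w^*Cw$. By Lemma \ref{facts}.2, $D=yw^*Cwy^*$ for a contraction $y$.
\end{proof}

\begin{prop}\label{ex2}
Let $F\subset\TT$ be closed with $|F|>0$, and let $C\ge0$. Suppose either that $F$ contains an arc and $C$ has a nonzero absolutely continuous part, or that $m=\infty$ on a set of positive measure. Then there are $a,b\ge0$ and a contraction $z$ with
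$$
|ab|=C,\qquad zCz^*=D,\qquad A\ne B,\qquad\sigma(z\nu)\cap\TT\subset F,
$$
where $\nu$ is the range projection of $b$.
\end{prop}
\begin{proof}
For $\eta>0$, consider the Banach algebra of power series in two noncommuting variables $\mathsf y,\mathsf r$, with the weighted $\ell^1$ norm in which a word of length $n$ has norm $\eta^n$. Fix $\eta\in(0,1)$ so small that the binomial series define elements
$$
\mathsf h=(1+\mathsf y)^{-1/q}+\mathsf r,\qquad
\mathsf D=\frac1p\big(\mathsf h(1+\mathsf y)^2\mathsf h\big)^{p/2}+\frac1q\mathsf h^{-q}
$$
of this algebra. It is enough that $\mathsf h$ and $\mathsf h(1+\mathsf y)^2\mathsf h$ be at distance less than $1$ from $1$.

\emph{Step 1: the model space.} Choose a compact $S\subset\RR$ with $|S|>0$ and $\frac{s-i}{s+i}\in F$ for $s\in S$; if $F$ contains an arc, let $S$ be an interval. By Lemma \ref{facts}.4,
$$
f(\zeta):=\exp\int_S\frac{ds}{s-\zeta}=1+\int_S\frac{d\mu(s)}{s-\zeta}
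$$
for a finite positive measure $\mu\ne0$. On $\mathcal K=L^2(\mu)$ let $K_0$ be multiplication by $s$, and let $E=\langle\cdot,1\rangle1$. For real $s\notin S$ and $0\le\theta\le1$ we have $1+\theta(f(s)-1)>0$, which means that the rank one perturbation $K_0+\theta E-s$ is invertible. So
\begin{equation}\label{theta}
\sigma(K_0+\theta E)\subset S,\qquad0\le\theta\le1 .
\end{equation}
If $S=[\alpha,\beta]$, then $f(\zeta)=1+\frac{\beta-\alpha}{\alpha-\zeta}$ and $\dim\mathcal K=1$.

Under either hypothesis, then, $C$ has a direct summand equivalent to multiplication by $t$ on $L^2(\Omega)\otimes\mathcal K$, with $\Omega\subset(0,\infty)$ and $|\Omega|>0$. Shrinking $\Omega$ and multiplying $C$ by a positive scalar, we can assume that $\Omega\subset[1-\eta/4,1+\eta/4]$. On the complementary summand we put $a=C^{1/p}$, $b=C^{1/q}$, and let $z$ be a scalar in $F$. From now on we work in $L^2(\Omega)\otimes\mathcal K$, and we write $Y=C-1$.

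\emph{Step 2: a positive commutator.} Let $\Pi_0$ be the compression to $L^2(\Omega)$ of the Riesz projection, whose kernel is $\frac12\delta(t-t')+\frac i{2\pi}\,\mathrm{p.v.}\frac1{t-t'}$. Then $0\le\Pi_0\le1$ and $i[\Pi_0,t]=\frac1{2\pi}\langle\cdot,1_\Omega\rangle1_\Omega$. Let $Y_0$ be multiplication by $2(t-1)/\eta$, so that $\|Y_0\|\le\frac12$. For $0<\tau\le1$ put
$$
\Pi=\frac34\sum_{j\ge0}Y_0^j\Pi_0Y_0^j,\qquad K=1\otimes K_0+\tau\,\Pi\otimes E .
$$
Since $0\le\Pi\le1$, the spectral theorem for $\Pi$ and (\ref{theta}) give $\sigma(K)\subset S$. The commutator
$$
N=i[K,C]=\frac{3\tau}{8\pi}\sum_{j\ge0}\big(\langle\cdot,Y_0^j1_\Omega\rangle Y_0^j1_\Omega\big)\otimes E
$$
is positive and nonzero, and shifting the index shows that $YNY\le(\eta/2)^2N$. By Lemma \ref{facts}.2, $YN^{1/2}=N^{1/2}Y_1$ with $\|Y_1\|\le\eta/2$. Fix $\tau$ so that $\|N\|\le\eta/2$.

The unitary $w=(K+i)(K-i)^{-1}$ satisfies $\sigma(w^*)\subset F$ and
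$$
w^*Cw-C=\Gamma\Gamma^*\ne0,\qquad\Gamma=\sqrt2\,(K+i)^{-1}N^{1/2},\qquad\|\Gamma\|^2\le\eta .
$$
From $Y(K+i)^{-1}=(K+i)^{-1}Y-i(K+i)^{-1}N(K+i)^{-1}$ we get
\begin{equation}\label{inter}
Y\Gamma=\Gamma Y_2,\qquad Y_2=Y_1-iN^{1/2}(K+i)^{-1}N^{1/2},\qquad\|Y_2\|\le\eta .
\end{equation}

\emph{Step 3: the operators $a,b$.} For $0<\delta\le1$ let
$$
h=C^{-1/q}+\delta\,\Gamma\Gamma^*,\qquad b=h^{-1},\qquad a=(hC^2h)^{1/2}.
$$
Then $a,b$ are positive and invertible, and $|ab|=C$. Also $A\ne B$, for otherwise $b=C^{1/q}$ and $\Gamma=0$. The operator $D$ is the value of $\mathsf D$ at $\mathsf y=Y$, $\mathsf r=\delta\Gamma\Gamma^*$. The terms without $\mathsf r$ add up to $C$. In a word of length $n$ that contains $\mathsf r$, use (\ref{inter}) and its adjoint to move the outer powers of $Y$ past the first $\Gamma$ and the last $\Gamma^*$. The word becomes $\Gamma\Theta_0\Gamma^*$ with $\|\Theta_0\|\le\delta\eta^{n-1}$. Summing, $D-C=\Gamma\Theta\Gamma^*$ with $\|\Theta\|\le\delta\|\mathsf D\|/\eta$. Hence, for small $\delta$,
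$$
D\le C+\Gamma\Gamma^*=w^*Cw .
$$

\emph{Step 4: the contraction.} Let $C'=w^*Cw$ and
$$
y=C'^{-1/2}\big(C'^{1/2}DC'^{1/2}\big)^{1/2}C'^{-1/2}.
$$
Then $yC'y=D$, and $0\le y\le1$ because the square root is operator monotone. So $z=yw^*$ is a contraction with $zCz^*=D$. A point $\omega\in\sigma(z)\cap\TT$ is an approximate eigenvalue, say $(z-\omega)x_n\to0$ with $\|x_n\|=1$. Then $\|yw^*x_n\|\to1$, and $(1-y)^2\le1-y^2$ gives $(1-y)w^*x_n\to0$. Thus $\omega\in\sigma(w^*)\subset F$.
\end{proof}

Putting the two directions together, we arrive at the main result.

\begin{teo}\label{main}
Let $p>1$ and $1/p+1/q=1$. Let $0\le C\in\bh$, and let $F\subset\TT$ be closed. Consider the triples $a,b,z\in\bh$, with polar decomposition $b=\nu|b|$, such that
$$
||a||b||=C,\qquad\|z\|\le1,\qquad\sigma(z\nu)\cap\TT\subset F .
$$
The following are equivalent:
\begin{enumerate}
\item For every such triple, $z|ab^*|z^*=\frac1p|a|^p+\frac1q|b|^q$ implies $|a|^p=|b|^q$.
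\item For every such triple, $z|ab^*|z^*\ge\frac1p|a|^p+\frac1q|b|^q$ implies $|a|^p=|b|^q$.
\item At least one of these conditions holds:
\begin{enumerate}
\item $|F|=0$;
\item $F$ has empty interior, and the absolutely continuous part of $C$ has finite multiplicity a.e.;
\item $F\ne\TT$, and $C$ has no absolutely continuous part;
\item $C$ is descending.
\end{enumerate}
\end{enumerate}
\end{teo}
\begin{proof}
By Lemma \ref{facts}.1, $z|ab^*|z^*=w^*Cw$ with $w=(z\nu)^*$, and $F_w$ is contained in the complex conjugate of $F$. So $3\Rightarrow2$ follows from Theorem \ref{rigid} and Proposition \ref{desc}, applied to $|a|,|b|$. The implication $2\Rightarrow1$ is trivial.

Suppose that 3 fails. If $F=\TT$, Proposition \ref{ex1} shows that 1 fails. If $F\ne\TT$, then $|F|>0$ and $C$ has a nonzero absolutely continuous part. Moreover, either $F$ contains an arc or $m=\infty$ on a set of positive measure. So 1 fails by Proposition \ref{ex2}.
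\end{proof}

Condition (a) places no restriction on $a$ and $b$, and so it passes to $C^*$-algebras. This in turn gives a stability statement for the operator norm that is independent of the dimension.

\begin{coro}\label{cstar}
\begin{enumerate}
\item Let $a,b$ be positive elements of a unital $C^*$-algebra, and let $z$ be a contraction in it with $|\sigma(z)\cap\TT|=0$, for instance $z=1$. If $z|ab|z^*\ge\frac1pa^p+\frac1qb^q$, then $a^p=b^q$.
\item For every $\eps>0$ there is $\delta=\delta(p,\eps)>0$ such that, for positive contractions $a,b$ in any unital $C^*$-algebra,
$$
\frac1pa^p+\frac1qb^q\le|ab|+\delta\quad\Longrightarrow\quad\|a^p-b^q\|\le\eps .
$$
\end{enumerate}
\end{coro}
\begin{proof}
For item 1, represent $C^*(1,a,b,z)$ faithfully and unitally on a separable Hilbert space, and apply Theorem \ref{rigid} with $w=z^*$. If item 2 failed, there would be pairs $a_n,b_n$ in algebras $\mathcal A_n$, satisfying the hypothesis with $\delta=1/n$ and with $\|a_n^p-b_n^q\|>\eps$. Their classes in $\prod_n\mathcal A_n/\bigoplus_n\mathcal A_n$ would contradict item 1.
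\end{proof}

This argument gives no explicit value for $\delta$.

\subsubsection{Final remarks: the contractions that give equality}

Larotonda \cite{lar} found three conditions on $z$ which, together with $|a|^p=|b|^q$, are sufficient for (\ref{eq}). He proved that they are necessary when $|b|^q$ has finite trace, and conjectured the same for every compact $b$. The compact case turns out to be elementary, and Theorem \ref{rigid} takes the description beyond it.

\begin{coro}\label{conj}
Let $a,b,z$ be a triple as in Theorem \ref{main} with $z|ab^*|z^*\ge\frac1p|a|^p+\frac1q|b|^q$. If $b$ is compact, or if one of (a), (b), (c) holds, then
$$
|b^*|z^*z=|b^*|,\qquad|b|zz^*=|b|,\qquad|b|z=z|b^*| .
$$
\end{coro}
\begin{proof}
Let $y=z\nu=w^*$. We know that $C=D=|b|^q$. We claim that $y$ commutes with $C$ and is unitary on $\overline{\ran C}$. In cases (a)--(c) this is part of Theorem \ref{rigid}. If $b$ is compact and nonzero, (\ref{top}) and Lemma \ref{facts}.3 show that the top eigenspace of $C$ reduces $w$ to a unitary. Repeating this for the successive nonzero eigenvalues proves the claim.

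Since $y=y\nu^*\nu$, it follows that $y^*y=yy^*=\nu^*\nu$. Then $\nu^*(1-z^*z)\nu=0$, so $z^*z\nu=\nu$. As $|b^*|=\nu|b|\nu^*$, this gives the first identity. It also gives $y^*z=\nu^*$, whence
$$
|b|z=|b|yy^*z=|b|y\nu^*=y|b|\nu^*=z|b^*| .
$$
Finally, $|b|zz^*=|b|y\nu^*z^*=|b|yy^*=|b|$.
\end{proof}

\end{document}
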